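\documentclass[twocolumn,aps,prl]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\eps{\varepsilon}
\def\om{\omega}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}

\begin{document}
\title{Comment on Wave Packet Refraction in Negative-Index Materials:
Still Negative at a Rough Interface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Lu, Sokoloff and Sridhar (LSS) \cite{LSS}, answering Valanju, Walser and
Valanju \cite{VWV}, found that a localized wave packet entering a
negative-index material (NIM) generically refracts negatively. Their
argument needs a narrow spectrum and a perfectly flat interface. We remove
both requirements. At any interface of small enough slope, however tall and
irregular on the scale of the wavelength, the share of a packet that
refracts positively is at most an explicit constant times the
{\em square of the slope}, provided the flat interface carries no surface
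wave. If it does carry one, an arbitrarily small corrugation can refract a
fixed share of a packet positively.

Later treatments of packets \cite{packets}, and the rigorous spectral theory
of Cassier, Hazard and Joly \cite{CHJ}, also use a plane interface, where
the tangential wavevector is conserved. Corrugation breaks this conservation
law and can reverse the sign of refraction \cite{grism}. Scattering by NIM
gratings and rough NIM surfaces has been computed for particular profiles
\cite{Depine}, and generalized Snell laws have been studied for random
interfaces \cite{GS}. We know of no earlier bound on the refracted direction
that holds for all profiles of a given slope at all wavelengths. Our tool is
the balance of momentum. Under the name of Rellich identities it is a
standard source of a priori estimates \cite{Rellich}, and the expression of
a force through the scattering matrix is also known \cite{force}. We weight
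the two sides of the interface with opposite signs, in the spirit of the
reflection method for sign-changing coefficients \cite{BCC}. The new point
is that the resulting positive quantity controls the lateral force, and
through it the whole angular distribution.

Set $c=1$. Let vacuum fill $z<h(x,y)$ and let the NIM fill $z>h(x,y)$. The
profile $h$ is any bounded Lipschitz function with
$|\nabla h|\le\tan\alpha$, so the interface $\Gamma$ may have edges and
corners. Fix $b>\sup|h|$. As in LSS, the NIM is lossless in the band of
interest. There $\eps(\om)$ and $\mu(\om)$ are negative and continuous, with
no particular dispersion law assumed. Put $N=\sqrt{\eps\mu}$. We leave aside
the borderline cases in which $|\eps|$, $|\mu|$ or $N$ equals 1.

A flat interface carries a TE surface wave of wavenumber $\beta$ exactly
when
\be
\beta^2-\om^2=\om^2(1-N^2)/(\mu^2-1)>0, \label{sw}
\ee
and a TM wave when this holds with $\eps$ in place of $\mu$
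\cite{surface}. So there is no surface wave if and only if
\be
(|\eps|-1)(|\mu|-1)>0. \label{H1}
\ee
Our condition on the slope is
\be
\sin\alpha<\gamma\equiv\min\left\{\frac{|1+\eps|}{1-\eps},
\frac{|1+\mu|}{1-\mu}\right\}, \label{H2}
\ee
and we define
\be
\eta=\frac{\sin\alpha}{\sqrt{\gamma^2-\sin^2\alpha}},\quad
\Delta=\begin{cases}\sqrt2\,N\eta,&N>1,\\ 2\eta,&N<1.\end{cases}
\ee

By a solution at frequency $\om$ we mean a distributional solution of
$\nabla\times{\bf E}=i\om\mu{\bf H}$, $\nabla\times{\bf H}=-i\om\eps{\bf E}$
(with $\eps=\mu=1$ below $\Gamma$) that is square integrable on every
horizontal slab, and whose evanescent components decay as $|z|\to\infty$.
For $|z|\ge b$ its remaining components are plane waves with tangential
wavevector $\om{\bf p}$, where $p<1$ in vacuum and $p<N$ in the NIM. They
are incoming or outgoing according to their energy flow. The unit vector
along this flow, which is also the direction of the group velocity, has
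tangential part ${\bf p}$ in vacuum and $-{\bf p}/N$ in the NIM. If the
incident waves have $p_x>0$, the negatively refracted waves are therefore
the transmitted ones with $p_x>0$.

The incoming amplitudes, of both polarizations and on both sides, form a
vector $a$ in
$L^2(p<1;\mathbb C^2)\oplus L^2(p<N;\mathbb C^2)$, normalized so that
$\|a\|^2$ is the power. The outgoing amplitudes form a vector $a'$ in the
same space. Let $P$ be multiplication by $p_x$. We prove three statements.

(I) {\em Assume (\ref{H1}) and (\ref{H2}). Every $a$ is the incoming part of
a solution, $a'=Sa$ is uniquely determined, and $\|Sa\|=\|a\|$. The block
$T$ of $S$ that transmits from vacuum to the NIM satisfies}
\be
\|PT-TP\|\le\Delta. \label{snell}
\ee
{\em If $N>1$, at least the fraction $\langle\cos\theta\rangle/N$ of the
power incident from vacuum is transmitted. Here $\theta$ is the angle of
incidence to the $z$ axis, and the average is weighted by power.}

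(II) {\em Let a packet of finite energy $W$ arrive from vacuum. Suppose that
its components have $p_x\ge\sigma>0$, and that (\ref{H1}) and (\ref{H2})
hold on its band. Then the transmitted energy $W_+$ that fails to refract
negatively obeys}
\be
W_+\le\frac{\sup_\om\Delta^2}{\sigma^2}\,W. \label{main}
\ee

Equation (\ref{snell}) is Snell's law with an error bound. Neither the
height of the profile nor any of its length scales enters $\Delta$. For a
plane, $\Delta=0$ and all the transmitted energy refracts negatively.
Statements (I) and (II) hold, with the same proof, for fields and profiles
independent of $y$, which is the setting of LSS. Already there, neither the
power of the slope nor condition (\ref{H1}) can be improved:

(III) {\em For each $\om$ there are $\sigma,c_0>0$ and a trigonometric
polynomial $g(x)$ with the following property. For every small $\delta>0$,
some packet with frequencies near $\om$ and $p_x\ge\sigma$, incident on
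$h=\delta g$, has $W_+\ge c_0\delta^2W$ if (\ref{H1}) holds, and
$W_+\ge c_0W$ if (\ref{H1}) fails.}

We begin with a finite number of propagating waves. Let $h$ be smooth and
periodic in $x$ and $y$. Consider a Bloch solution, smooth up to $\Gamma$
from each side, with no diffraction order exactly grazing. Integrals and
powers refer to one period cell. Up to a common factor $1/2$, the mean
fluxes of energy and momentum are ${\bf J}=\Re{\bf E}\times{\bf H}^*$ and
\[
\Pi_{ij}=\tfrac12\delta_{ij}(\eps|{\bf E}|^2+\mu|{\bf H}|^2)
-\Re(\eps E_iE_j^*+\mu H_iH_j^*).
\]
Both are divergence free in each medium, and a propagating plane wave has
$\Pi_{ij}=k_iJ_j/\om$. Different orders contribute separately to the flux
through a plane $z=\pm b$. The flux of each order is independent of $z$, so
decaying waves contribute nothing, and neither do the cross terms between
upgoing and downgoing waves. Conservation of energy thus gives
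$\|a'\|=\|a\|$.

Label the vacuum by 0 and the NIM by 1, and let ${\bf M}^0$ and ${\bf M}^1$
be the upward momentum fluxes through $z=-b$ and $z=b$. Let $C$ multiply
vacuum amplitudes by $-\sqrt{1-p^2}$ and NIM amplitudes by
$\sqrt{N^2-p^2}$, and put $s={\rm sgn}(N-1)$. Since $k_zJ_z$ is positive in
vacuum and negative in the NIM,
\begin{align}
F[a]&\equiv\langle a,Pa\rangle-\langle a',Pa'\rangle=M^0_x-M^1_x,
\label{F}\\
Q[a]&\equiv s\langle a,Ca\rangle+s\langle a',Ca'\rangle
=-s(M^0_z+M^1_z). \label{Q}
\end{align}
Note that $Q$ contains the sum of the two fluxes. Their difference, the
normal force, has an indefinite density on $\Gamma$.

By the divergence theorem, ${\bf M}^j=\int_\Gamma\Pi^j{\bf n}$, with
${\bf n}$ the upward normal. In terms of the tangential fields
${\bf E}_t,{\bf H}_t$ and the normal components $D_n,B_n$, all continuous
across $\Gamma$, one has $\Pi^j{\bf n}=f_j{\bf n}-\boldsymbol\tau$, where
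\begin{align*}
2f_j&=\eps_j|{\bf E}_t|^2-|D_n|^2/\eps_j
+\mu_j|{\bf H}_t|^2-|B_n|^2/\mu_j,\\
\boldsymbol\tau&=\Re(D_n^*{\bf E}_t+B_n^*{\bf H}_t).
\end{align*}
Hence $F=\int_\Gamma\phi$ and $Q=\int_\Gamma\rho$, with
\[
\phi=(f_0-f_1)n_x,\qquad \rho=-s(f_0+f_1)n_z+2s\tau_z .
\]

We now compare $\phi$ and $\rho$ point by point. Each is the sum of an
electric and a magnetic part. For the electric part put $\nu=|\eps|$,
$X_1=|{\bf E}_t|$, $X_2=|D_n|/\sqrt\nu$ and $n_z=\cos\vartheta$, so that
$0\le\vartheta\le\alpha$. Condition (\ref{H1}) gives $s(\nu-1)=|\nu-1|$, and
the $z$ component of ${\bf E}_t$ has modulus at most $X_1\sin\vartheta$.
Therefore
\begin{align*}
|\phi_e|&\le\tfrac12(\nu+1)|X_1^2-X_2^2|\sin\vartheta,\\
\rho_e&\ge\tfrac12|\nu-1|(X_1^2+X_2^2)\cos\vartheta
-2\sqrt\nu X_1X_2\sin\vartheta .
\end{align*}
Let $I=\frac12(\nu+1)(X_1^2+X_2^2)$ and
$\gamma_\nu=|\nu-1|/(\nu+1)\ge\gamma$. Choose $\psi\in[0,\pi/2]$ with
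$2X_1X_2=(X_1^2+X_2^2)\sin\psi$. The two inequalities become
\begin{align}
|\phi_e|&\le I\sin\vartheta\cos\psi,\nonumber\\
\rho_e&\ge I\Big(\gamma_\nu\cos\vartheta
-\sqrt{1-\gamma_\nu^2}\,\sin\vartheta\sin\psi\Big). \label{rho}
\end{align}
The Cauchy--Schwarz inequality gives
\[
\sqrt{\gamma_\nu^2-\sin^2\vartheta}\,\cos\psi
+\sqrt{1-\gamma_\nu^2}\,\sin\vartheta\sin\psi\le\gamma_\nu\cos\vartheta .
\]
Thus $\rho_e\ge I\sqrt{\gamma^2-\sin^2\alpha}\,\cos\psi$, and so
$|\phi_e|\le\eta\rho_e$. Using $\sin\psi\le1$ in (\ref{rho}) also gives
$\rho_e\ge I\sin(\arcsin\gamma-\alpha)$, where the sine is positive by
(\ref{H2}). The magnetic part is identical, with $\nu=|\mu|$. Finally,
$sC\le N_*\equiv\max(1,N)$. We conclude that
\begin{gather}
|F[a]|\le\eta\,Q[a], \label{key}\\
c_1\int_\Gamma(|{\bf E}|^2+|{\bf H}|^2)\le Q[a]\le2N_*\|a\|^2.
\label{trace}
\end{gather}
The fields may be taken on either side of $\Gamma$, and $c_1>0$ depends only
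on $\eps$, $\mu$ and $\alpha$.

The boundary values in turn control the field in any slab:
\be
\int_{|z|<R}(|{\bf E}|^2+|{\bf H}|^2)\le c_2\|a\|^2, \label{slab}
\ee
where $c_2$ depends only on $\eps,\mu,\alpha,\om,b$ and $R$. To see this,
let $V$ be a Cartesian component of the field in the NIM, extended by zero
below $\Gamma$. By Maxwell's equations, $\Phi=(\nabla^2+N^2\om^2)V$ consists
of surface layers on $\Gamma$ and their first derivatives, with densities
bounded by the boundary values. For any test function $v$,
$\int_\Gamma|v|^2\le\sec\alpha\int(|v|^2+|\partial_zv|^2)$. Hence
(\ref{trace}) bounds $\Phi$ in the Sobolev space $H^{-2}$, independently of
the period. For orders with $p\ge2N$, $V$ decays in both directions, and
division by $N^2\om^2-|{\bf k}|^2$ in Fourier space bounds it in $L^2$. For
orders with $p<2N$ we use instead that $V=0$ for $z<-b$. Then $V$ is the
convolution in $z$ of $\Phi$ with $\Theta(z)\sin(k_zz)/k_z$, where $\Theta$
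is the step function and $k_z^2=\om^2(N^2-p^2)$. Only $z\le R+b$ matters in
this kernel. After a smooth cutoff its Fourier transform decays like the
inverse square of its argument, uniformly in $p<2N$, so it too maps $H^{-2}$
to $L^2$. The vacuum side is treated in the same way, which proves
(\ref{slab}). In particular, a Bloch solution with $a=0$ vanishes.

Existence follows by M\"uller's method \cite{Muller}. Let
$U=({\bf n}\times{\bf E},{\bf n}\times{\bf H})$ denote smooth Bloch data on
$\Gamma$. We use the following standard facts \cite{Muller}. For each medium
$j$, the Stratton--Chu formula splits $U$ into the data ${\cal P}_j^+U$ of an
outgoing field above $\Gamma$ and the data ${\cal P}_j^-U$ of an outgoing
field below it. These complementary projections are
\[
{\cal P}_j^\pm=\frac12\pm
\begin{pmatrix}K_j&iL_j/\om\eps_j\\-iL_j/\om\mu_j&K_j\end{pmatrix},
\]
where $K_j={\bf n}\times\nabla\times\int_\Gamma G_j$,
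$L_j={\bf n}\times\nabla\times\nabla\times\int_\Gamma G_j$, and $G_j$ is the
outgoing Bloch Green function. The operators $K_j$ and $L_0-L_1$ are weakly
singular and gain one derivative. Reversing $k_z$ for the propagating orders
of the NIM changes $G_1$ only by a smooth function. With
$\Lambda={\rm diag}(\eps,\mu)$, the operator
${\cal P}_0^++\Lambda{\cal P}_1^-$ is therefore the invertible matrix
$(1+\Lambda)/2$ plus an operator that gains one derivative. It is invertible
on smooth data as soon as it is injective.

Suppose that $U_++\Lambda U_-=0$, with $U_+$ in the range of ${\cal P}_0^+$
and $U_-$ in the range of ${\cal P}_1^-$. Let $({\bf E},{\bf H})$ be the
field of $U_-$. Then $(-\eps{\bf E},-\mu{\bf H})$ solves Maxwell's equations
with $\eps$ and $\mu$ exchanged. It is still outgoing because $\eps\mu>0$,
and its data equal $U_+$. This is our problem turned upside down, with no
incoming wave. Since (\ref{H1}) and (\ref{H2}) are symmetric in $\eps$ and
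$\mu$, uniqueness gives $U_+=U_-=0$. A null vector $U$ of
${\cal P}_0^++\Lambda{\cal P}_1^-$ thus has
${\cal P}_0^+U={\cal P}_1^-U=0$. It solves the original problem with $a=0$,
and so it vanishes. Now let $U_0$ and $U_1$ be the data of the incoming
plane waves, which lie in the ranges of ${\cal P}_0^+$ and ${\cal P}_1^-$.
Solve $({\cal P}_0^++\Lambda{\cal P}_1^-)U=U_0+\Lambda U_1$. The same
argument gives ${\cal P}_0^+U=U_0$ and ${\cal P}_1^-U=U_1$, so $U$ is the
data of the required solution.

For each Bloch vector, $S$ is now a square isometric matrix, hence unitary.
Regard $F=P-S^\dagger PS$ and $Q$ as Hermitian matrices. By (\ref{key}),
$F=\eta\,Q^{1/2}ZQ^{1/2}$ for some $Z$ with $\|Z\|\le1$. Since $SF=SP-PS$
and $0\le Q\le2N_*$,
\be
\|(PS-SP)a\|^2\le2N_*\eta^2Q[a],\qquad Q[a]\ge0. \label{comm}
\ee

We next pass to a continuous distribution of wavevectors and to an arbitrary
profile. The Bloch solutions depend continuously on the Bloch vector outside
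the null set of grazing values. Integrating over the Brillouin zone and using
Parseval's theorem extends (\ref{slab}) and (\ref{comm}) to all square
integrable $a$, the slab now being infinite. Given a general $h$, restrict
it to $|x|,|y|\le m$, extend it periodically by even reflections, and mollify
on the scale $1/m$. The resulting profiles $h_m$ have the same bounds on
height and slope, and converge to $h$ locally uniformly. Let $S_m$ be their
scattering operators.

By (\ref{slab}), the solutions for $h_m$ with a fixed $a$ have a subsequence
that converges weakly in $L^2$ on every slab. The coefficients converge
boundedly almost everywhere, so the limit solves Maxwell's equations for
$h$. On compact sets of nongrazing ${\bf p}$, the amplitudes of all plane and
evanescent waves are continuous linear functions of the field. The limit is
therefore a solution with incoming part $a$, and $S_ma\to a'$ weakly.

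Every solution for $h$ conserves energy. Indeed, ${\bf E}$, ${\bf H}$ and
their curls are square integrable on slabs, so ${\bf J}$ is integrable there
and $\nabla\cdot{\bf J}=0$. Applied to the difference of two solutions, this
shows that $a'=Sa$ is unique. Applied to our limit, it gives
$\|Sa\|=\|a\|=\|S_ma\|$. Hence $S_ma\to Sa$ in norm along the whole sequence,
and (\ref{comm}) holds for $h$.

Now let $a$ arrive from vacuum. If $N<1$, then $Q[a]\le2\|a\|^2$, and
(\ref{comm}) gives (\ref{snell}). If $N>1$, the reflected waves contribute
negatively to (\ref{Q}), so
\[
0\le Q[a]\le N\|Ta\|^2-\langle\cos\theta\rangle\|a\|^2 .
\]
This gives both (\ref{snell}) and the lower bound on the transmission, and
completes the proof of (I).

To obtain (II) we use the estimate behind the Davis--Kahan theorem
\cite{DK}. For $d>0$, let $T_d$ be the block of $T$ that leads from
$p_x\ge\sigma$ to $p_x\le\sigma-d$. The operator
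$e^{\lambda P}T_de^{-\lambda P}$ tends to zero as $\lambda\to\infty$. By
(\ref{snell}), its derivative in $\lambda$ has norm at most
$\Delta e^{-\lambda d}$. Integration gives
\be
\|T_d\|\le\Delta/d. \label{tail}
\ee
A packet is a superposition of these solutions over $\om$, and by
Parseval's theorem its energies are frequency integrals of the corresponding
powers. Taking $d=\sigma$ in (\ref{tail}) proves (\ref{main}).

Equation (\ref{tail}) also fixes the motion of the packet as a whole. At each
frequency,
\begin{align*}
\langle Ta,(\sigma-P)Ta\rangle
&\le\int_0^\infty\!\min\Big\{\|Ta\|^2,\frac{\Delta^2\|a\|^2}{d^2}\Big\}\,
{\rm d}d\\
&=2\Delta\|a\|\,\|Ta\| .
\end{align*}
For $N>1$ the transmitted mean of $p_x$ is thus at least
$\sigma-2\Delta\sqrt{N/\langle\cos\theta\rangle}$. When this is positive
throughout the band, the energy-weighted group velocity of the transmitted
packet has a negative $x$ component. Packets with spectral tails, such as
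Gaussians, are covered too. If a fraction $\zeta$ of the incident energy lies
outside the range allowed in (II), passivity and the triangle inequality give
$\sqrt{W_+/W}\le\sup_\om\Delta/\sigma+\sqrt\zeta$.

It remains to prove (III). When (\ref{H1}) fails, the mechanism is the
familiar resonant Wood anomaly \cite{Wood}. Exchanging the roles of
${\bf E}$ and ${\bf H}$ if necessary, we may then assume that the surface
wave is TE. In both cases we take $u=E_y(x,z)$ and $h=\delta g$, with $g$
even, periodic and of zero mean. For an order of wavenumber $k$, let
$Y_0(k)$ and $Y_1(k)$ be the values of $k_z/\mu$ for the wave in each medium
that carries energy upward or decays upward. They are positive for
propagating waves and imaginary for evanescent ones. On Bloch functions in
$H^1(|z|<1)$, the problem is $A(u,v)=f(v)$ for all $v$. Here $f$ represents
the incident wave and, per unit length in $x$,
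\begin{align*}
A(u,v)={}&\int(\mu^{-1}\nabla u\cdot\nabla v^*-\om^2\eps uv^*)\\
&-i\sum_k\big[Y_0u_kv_k^*|_{z=-1}+Y_1u_kv_k^*|_{z=1}\big].
\end{align*}
Flatten the interface by the substitution $z\to z+\delta g(x)\chi(z)$, where
$\chi$ is smooth, supported in $|z|<1$, and $\chi(0)=1$. Then
$A=A_0+\delta A_1+\delta^2A_2+O(\delta^3)$, with $A_1$ and $A_2$ bounded and
Hermitian.

The form $A_0$ is diagonal in $k$. An order is singular only if $Y_0+Y_1=0$,
that is, at $k=\pm\beta$ with $\beta$ from (\ref{sw}). The inverses are
uniformly bounded for large $|k|$. To check this, split $u_k$ into a multiple
of the solution that equals 1 at $z=0$ and decays on both sides, and a
remainder that vanishes at $z=0$. The two parts decouple. On the first,
$A_0=-i(Y_0+Y_1)\sim|k|(1+1/\mu)$, and on the second $A_0$ is uniformly
definite on each side.

If $u$ and $v$ solve the flat differential equation with wavenumbers $k$ and
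$k'$, integration by parts gives
\begin{align}
A_1(u,v)=g_{k'-k}\Big\{&\big[(1-\mu^{-1})kk'-\om^2(1-\eps)\big]uv^*
\nonumber\\
&-(1-\mu)q_uq_v^*\Big\}_{x=z=0}, \label{had}
\end{align}
where $q_u=\mu^{-1}\partial_zu$ and $g_{k'-k}$ is a Fourier coefficient. We
shall choose two orders
\[
-\om\min(1,N)<k'<0<k<\om\min(1,N).
\]
The order $k$ is incident, and the transmitted order $k'$ is positively
refracted. Its amplitude is $\ell(u)=u_{k'}|_{z=1}$. Let $u_0$ be the flat
solution for the incident wave, and let $v_0$ be the function of order $k'$
with $A_0(\cdot,v_0)=\ell$. Neither vanishes at $z=0$, and there
$q_{u_0}=iY_1(k)u_0$ and $q_{v_0}=iY_0(k')v_0$.

If (\ref{H1}) holds, $A_0$ is invertible. Take any such $k,k'$ and
$g=\cos[(k-k')x]$. Then $\ell(u)=-\delta A_1(u_0,v_0)+O(\delta^2)$. The three
terms in (\ref{had}) are all negative multiples of $u_0v_0^*$, so
$A_1(u_0,v_0)\ne0$ and the positively refracted share is of order $\delta^2$.

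If (\ref{H1}) fails, choose $k$ with $k/\beta$ irrational. Take the
reciprocal lattice spacing to be $(\beta-k)/j$, with the integer $j$ so large
that some order $k'$ lies in the required interval. Then $\beta$ is an order
and $-\beta$ is not. Put
\[
g=\cos[(\beta-k)x]+\cos[(\beta-k')x].
\]
The kernel and cokernel of $A_0$ are spanned by the surface wave $w$, for
which $q_w=\sqrt{\beta^2-\om^2}\,w$ at $z=0$. We have $f(w)=0$, and
$A_1(w,w)=0$ because $g$ has zero mean. Both $A_1(u_0,w)$ and $A_1(w,v_0)$
are nonzero. Indeed, after division by $uv^*$ the last term in (\ref{had}) is
then imaginary and nonzero, while the others are real.

Write $u=\xi w/\delta+\tilde u$ with $\tilde u$ orthogonal to $w$, and divide
the equation tested against $w$ by $\delta$. The system for $(\xi,\tilde u)$
is then an $O(\delta)$ perturbation of one equivalent to
\begin{gather*}
\tilde u=u_0-\xi r,\\
\xi\,[A_2(w,w)-A_1(r,w)]=-A_1(u_0,w),
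\end{gather*}
where $r$ is the solution of $A_0(r,\cdot)=A_1(w,\cdot)$ orthogonal to $w$.
Now $\ell(r)=A_1(w,v_0)\ne0$, and $A_1(r,w)=A_0(r,r)^*$. Hence
\[
\Im A_1(r,w)\ge Y_1(k')|\ell(r)|^2>0 .
\]
Since $A_2(w,w)$ is real, the limiting system is invertible, and its solution
has $\xi=\xi_0\ne0$. So $A$ is invertible for small $\delta>0$, and
$\ell(u)\to-\xi_0\ell(r)\ne0$ as $\delta\to0$. In both cases $A$ depends
continuously on $\om$ and $k$ at fixed $\delta$. A packet with a narrow
enough spectrum therefore retains at least half of the plane-wave efficiency.
This proves (III), with $\sigma=k/2\om$.

As an illustration, take $\eps=\mu=-2$ and $\sigma=\sin45^\circ$. By
(\ref{main}), no profile with tilts up to $1^\circ$ refracts more than
$4.4\%$ of the incident power positively. We do not claim that the constant
$\Delta$ is the best possible, but some limit on the slope is unavoidable: a
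large facet tilted beyond $\tan\alpha=\sin\theta/(N+\cos\theta)$ sends a ray
to the positive side. In the model of LSS, $\eps=1-100/\om^2$ and
$\mu=(\om^2-64)/(\om^2-4)$. Condition (\ref{H1}) holds for
$2<\om<\sqrt{34}$ and $\sqrt{50}<\om<8$. It fails between these two bands,
where the frequencies of their example lie.

Thus the negative refraction of wave packets requires neither a narrow
spectrum nor a flat interface. In a lossless NIM, apart from the borderline
cases set aside above, it survives all roughness of small slope, uniformly in
the packet and the profile, if and only if the flat interface has no surface
wave.

\begin{thebibliography}{99}

\bibitem{LSS} W. T. Lu, J. B. Sokoloff, and S. Sridhar, Comment on ``Wave
Refraction in Negative-Index Materials: Always Positive and Very
Inhomogeneous'', arXiv preprint (July 2002).

\bibitem{VWV} P. M. Valanju, R. M. Walser, and A. P. Valanju, Phys. Rev.
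Lett. {\bf 88}, 187401 (2002).

\bibitem{packets} D. R. Smith, D. Schurig, and J. B. Pendry, Appl. Phys.
Lett. {\bf 81}, 2713 (2002); W. T. Lu, J. B. Sokoloff, and S. Sridhar,
arXiv:cond-mat/0306043; J. R. Thomas and A. Ishimaru, IEEE Trans. Antennas
Propag. {\bf 53}, 1591 (2005).

\bibitem{CHJ} M. Cassier, C. Hazard, and P. Joly, arXiv:2110.06579;
M. Cassier and P. Joly, arXiv:2504.00235.

\bibitem{grism} W. T. Lu {\em et al.}, arXiv:cond-mat/0702286.

\bibitem{Depine} R. A. Depine and A. Lakhtakia, arXiv:physics/0402095;
V. Gr\"unhut and R. A. Depine, arXiv:1102.2639.

\bibitem{GS} C. Gomez and K. S{\o}lna, arXiv:2603.17488.

\bibitem{Rellich} L. Escauriaza, E. B. Fabes, and G. Verchota, Proc. Amer.
Math. Soc. {\bf 115}, 1069 (1992); S. N. Chandler-Wilde and P. Monk, SIAM J.
Math. Anal. {\bf 37}, 598 (2005); A. Moiola and E. A. Spence,
arXiv:1702.00745; T. Chaumont-Frelet, A. Moiola, and E. A. Spence,
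arXiv:2301.07092.

\bibitem{force} P. Ambichl {\em et al.}, Phys. Rev. Lett. {\bf 119}, 033903
(2017); Y. Liu {\em et al.}, ACS Photonics {\bf 6}, 395 (2019).

\bibitem{BCC} A.-S. Bonnet-Ben Dhia, L. Chesnel, and P. Ciarlet, Jr., ESAIM
Math. Model. Numer. Anal. {\bf 46}, 1363 (2012).

\bibitem{surface} R. Ruppin, Phys. Lett. A {\bf 277}, 61 (2000);
I. V. Shadrivov {\em et al.}, Phys. Rev. E {\bf 69}, 016617 (2004).

\bibitem{Muller} C. M\"uller, {\em Foundations of the Mathematical Theory of
Electromagnetic Waves} (Springer, Berlin, 1969); J.-C. N\'ed\'elec,
{\em Acoustic and Electromagnetic Equations} (Springer, New York, 2001). For
Bloch Green functions see J.-C. N\'ed\'elec and F. Starling, SIAM J. Math.
Anal. {\bf 22}, 1679 (1991).

\bibitem{DK} C. Davis and W. M. Kahan, SIAM J. Numer. Anal. {\bf 7}, 1
(1970).

\bibitem{Wood} U. Fano, J. Opt. Soc. Am. {\bf 31}, 213 (1941); A. Hessel and
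A. A. Oliner, Appl. Opt. {\bf 4}, 1275 (1965).

\end{thebibliography}
\end{document}
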